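# Volume Modulus Inflation without Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inflation at small volume, followed by a long roll to a large volume vacuum, allows the Hubble constant to exceed the present gravitino mass. Existing models stop this roll with radiation, black holes or string loops. We show that the axionic partner of the volume is enough. For the full large volume potential, including its minimum and barrier, we prove that the modulus is captured if the axion starts with an energy fraction $\Omega_\theta\gtrsim(\mathcal V_0/\mathcal V_f)^{4/3}\ln^2(\mathcal V_f/\mathcal V_0)$, where $\mathcal V_0$ and $\mathcal V_f$ are the initial and final volumes. The exponent $4/3$ is sharp, and is twice the one for radiation. Instantons on the large cycle generate this seed as inflation ends. The resulting models reach arbitrarily large $H/m_{3/2}$ with no radiation and no second light field.

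## 1 Introduction: Overshooting and the Gravitino Mass

The energy that drives inflation also pushes the extra dimensions towards decompactification. In the simplest KKLT models this gives the bound $H\lesssim m_{3/2}$ [1]. In the large volume scenario [2] the barrier is lower, and the bound becomes $H\lesssim m_{3/2}^{3/2}$ in Planck units [3].

Conlon, Kallosh, Linde and Quevedo [3] proposed to evade the bound by inflating at an inflection point at small volume, far from the vacuum. Possible microscopic origins of their potential were identified in [4]. The difficulty is then to stop the volume from rolling over the barrier [5]. It was found numerically in [3] that a radiation fraction $10^{-4}$ is sufficient. In the one-modulus model this radiation was put in by hand. In the two-modulus model it required a second light field and finely tuned initial conditions.

Later work has searched for a better seed. Radiation of universal origin has an energy fraction of order $H^2$, so it is effective only over a very long roll [6]. The perturbations of the modulus itself act as radiation, but are too small at their inflationary amplitude [7]. Primordial black holes [8, 6] and loops of wrapped NS5-branes [9] can stop the field, as can gravitational waves from decaying loops [10]. These need an initial population which inflection point inflation does not supply.

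Here we use the axion in the volume multiplet. The idea that axionic motion helps to trap a modulus goes back to Horne and Moore [11]; see also [12]. For a pure exponential potential, the axion supports a scaling solution [13]. Revello [14] studied this solution for the large volume potential and noted that kination amplifies the motion of the axion. Late-time bounds are given in [15], and the transitions from kination to scaling are described in [16]. We claim none of these facts as new.

A scaling solution does not by itself ensure capture. Some of those supported by string loops overshoot [9], and the axionic one is approached through large oscillations. We control the whole evolution analytically, from the first oscillation to the minimum. To our knowledge, the proof of capture, the threshold for the seed, and the model of section 3 are new.

## 2 Stopping the volume with its own axion: the basic idea

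Let $T=\tau+i\theta$, with $\mathcal V\propto\tau^{3/2}$, and put $u=\ln\tau$. We consider homogeneous fields in a flat universe, with $M_P=1$ and

$$
\mathcal L=\frac{3}{4\tau^2}\left(\dot\tau^2+\dot\theta^2\right)-V .
\tag{1}
$$

The potential is the one-modulus potential of [3], with $\epsilon$ rescaled:

$$
V=V_0\,\tau^{-9/2}F,\qquad F=1-\epsilon u^{3/2}+Ce^{-u/2}+De^{-u}+\delta e^{3u/2}.
\tag{2}
$$

The parameters $C<0<D$ produce the inflection point and stay close to fixed values. We choose $\epsilon$ and $\delta$ to give a Minkowski minimum at $u_f=\ln\tau_f$, and study large $\tau_f$. The barrier is at $u_b$ and has height $V_b$. Appendix A shows that the slope $p(u)=-V_u/V$ is non-decreasing and at least 4 on an interval $u_1\le u<u_f$, where $u_1$ is independent of $\tau_f$.

Since $V$ does not depend on $\theta$, the axion has a conserved charge $Q$ and a kinetic energy $\rho_\theta$ given by

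$$
Q=\frac{3a^3\dot\theta}{2\tau^2},\qquad \rho_\theta=\frac{Q^2\tau^2}{3a^6}.
\tag{3}
$$

This energy grows with the volume. While radiation provides only friction, the axion provides a wall.

Let a prime denote $d/dN$, with $N=\ln a$, and let $\rho=3H^2$. Define

$$
x=\frac{u'}2,\qquad y=\frac{|\theta'|}{2\tau},\qquad z=\frac V\rho ,
$$

so that $x^2+y^2+z=1$ and $\Omega_\theta=y^2$. The equations of motion are

$$
x'=-2y^2-3xz-\frac{V_u}{\rho},\qquad y'=(2x-3z)y,\qquad \rho'=-6(1-z)\rho .
\tag{4}
$$

Define $w$ by $e^w=\tau/y$, and $\ell<u_f$ by $V(\ell)=\rho$. The field lies between these two walls, $\ell\le u\le w$, and they move according to

$$
w'=3z,\qquad \ell'=\frac{6(1-z)}{p(\ell)} .
\tag{5}
$$

We write $\Lambda=w-\ell$ for their separation.

The evolution has three stages. First the field bounces between the walls, which approach each other. Next it settles onto the scaling solution of [13, 14], which for $p=9/2$ is

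$$
x=\frac6{13},\qquad y=\frac9{13},\qquad z=\frac4{13}.
\tag{6}
$$

Finally the potential steepens, and the field enters the minimum. Our main result is the following.

**Capture.** *There is a constant $c>0$, independent of $\tau_f$, with this property. Suppose that $Q\ne0$ and that at some moment $u_1\le\ell\le u<u_f$ and*

$$
e^{w}(1+\Lambda)\le c\,\tau_f .
\tag{7}
$$

*Then the field never reaches the barrier, and it converges to the minimum.*

Appendix A treats the first two stages and appendix B the third.

To express (7) as a condition on the seed, fix a moment after inflation at which $\ell\ge u_1$ and $x\ge1/2$, and label it by a subscript 0. Then $e^{w_0}=\tau_0/y_0$ and $\Lambda_0=\ln(1/y_0)+O(1)$. For large $\tau_f$, capture therefore follows from

$$
\Omega_{\theta,0}\ \ge\ \text{const}\times\left(\frac{\mathcal V_0}{\mathcal V_f}\right)^{4/3}\ln^2\frac{\mathcal V_f}{\mathcal V_0}.
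\tag{8}
$$

The power cannot be improved.

**Overshoot.** *For large $\tau_f$, the field crosses the barrier if $\Omega_{\theta,0}\le10^{-2}(\mathcal V_0/\mathcal V_f)^{4/3}$.*

To see this, note that $w$ increases, so $y\le\tau/(10\tau_f)$. Appendix B gives $u_b-u_f\to0.51$. Hence $\int2y^2du<0.03$ on the way to the barrier.

For $u<u_f$ we have $p\ge4$, so (4) gives $d(x^2)/du\ge-2y^2$. Thus $x$ stays above $1/3$. It follows that $d\ln\rho/du\ge-3-9y^2$, and $\rho$ falls no faster than a constant times $\tau^{-3}$.

Between $u_f$ and $u_b$, both $V$ and $V_u$ are $O(\tau_f^{-9/2})$. Their effect on $x$ vanishes at large $\tau_f$, so the field passes $u_b$ with $x>1/3$.

We can now compare the possible seeds. During kination $\mathcal V\propto a^3$ and $\rho\propto a^{-6}$. A component whose energy fraction grows as $\mathcal V^n$ must start with $\Omega\gtrsim(\mathcal V_0/\mathcal V_f)^n$ to have any effect.

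| Seed | Energy density | $n$ |
|---|---|---|
| Radiation [3, 6, 7, 10] | $a^{-4}$ | $2/3$ |
| NS5 loops [9] | $a^{-3}\mathcal V^{-1/6}$ | $5/6$ |
| Matter or black holes [3, 8] | $a^{-3}$ | $1$ |
| Volume axion | $a^{-6}\mathcal V^{4/3}$ | $4/3$ |

For a large hierarchy the axion needs the smallest seed. Up to the logarithm, it needs the square of the fraction required in radiation.

## 3 Inflation with two instantons

It remains to generate $Q$. At the small volumes where inflation occurs, the shift symmetry of $\theta$ is broken by non-perturbative effects on the large cycle. These switch off as the volume grows, and leave a charge behind, as in the mechanism of Affleck and Dine [17].

Add $A_1e^{-b_1T}+A_2e^{-b_2T}$ to the superpotential. To linear order in these terms, and after a shift of $\theta$, the potential gains

$$
-U_1\cos b_1\theta-U_2\cos(b_2\theta-\vartheta),\qquad
U_i\propto b_i|A_iW_0|\,\frac{e^{-b_i\tau}}{\tau^2}.
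\tag{9}
$$

Here $\vartheta$ is a CP-violating phase. We treat $A_2$ as small.

At zeroth order in $A_2$ we can set $\theta=0$. The axion mass is then

$$
m_\theta^2/H^2=2(b_1\tau)^2\,U_1/V .
$$

For $b_1\tau\gg1$, a small ratio $U_1/V$ is enough to make $m_\theta^2\ge2H^2$. We assume this during inflation. The axion then forgets its initial conditions and develops no isocurvature perturbations.

Inflation proceeds as in [3, 4]. For $\epsilon=\delta=U_i=0$, an inflection point at $\tau_i$ corresponds to

$$
V=V_i\left(55r^9-99r^{10}+45r^{11}\right),\qquad r=(\tau_i/\tau)^{1/2}.
$$

Since $dV/dr=495V_i\,r^8(1-r)^2$, nothing obstructs the subsequent roll. Small values of $\epsilon$, $\delta$ and $U_i$ only shift the tuning of $C$ and $D$. A small linear term at the inflection point fixes the spectral index, and the amplitude of perturbations gives $H\sim10^{9}$–$10^{10}$ GeV [3, 4].

We compute the charge in the limit $\tau_f\to\infty$. At first order in $A_2$,

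$$
\dot Q=a^3\left(b_2U_2\sin\vartheta-b_1^2U_1\theta\right),
\tag{10}
$$

with $a(t)$ and $\tau(t)$ given by the zeroth order solution.

Let $\mathcal G(t)$ solve the homogeneous equation for $\theta$. Choose it so that $\mathcal G\to1$ and its charge $Q_{\mathcal G}\to0$ at late times. Then

$$
\frac{d}{dt}\left(\mathcal GQ-\theta Q_{\mathcal G}\right)=a^3\,\mathcal G\,b_2U_2\sin\vartheta .
$$

During inflation $\mathcal G$ grows into the past no faster than $a^{-2}$, since $m_\theta^2\ge2H^2$. The initial boundary term is therefore suppressed by the total expansion, and we find

$$
Q_\infty\ \propto\ |A_2|\,b_2^2\sin\vartheta\int d\tau\,e^{-b_2\tau}\,\frac{a^3\mathcal G}{\tau^2\dot\tau}.
\tag{11}
$$

The last factor does not depend on $b_2$. During kination $a^3\propto t\propto\tau^{3/2}$, so this factor tends to a positive constant. The integral is thus a Laplace transform which is analytic for $b_2>0$ and diverges to $+\infty$ as $b_2\to0$. It can vanish only at isolated values of $b_2$.

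Hence $Q_\infty\ne0$ for generic $b_2$ and $\vartheta$ and for small $A_2\neq0$. A single instanton also works if a light axion is acceptable. In that case $A_1=0$ and $\mathcal G=1$, the integrand is positive, and $\vartheta$ is the misalignment angle.

Now choose the moment $t_0$ of section 2 late enough that the $U_i$ are negligible, and drop them from then on, as is usual in the large volume scenario. They cannot become important again, because $u\ge\ell$ and $\ell$ only increases.

The seed $\Omega_{\theta,0}\propto|A_2|^2\sin^2\vartheta$ is fixed by the inflationary sector. It carries no factor of $H^2/M_P^2$, and it has a nonzero limit as $\mathcal V_f\to\infty$. The right side of (8) tends to zero in this limit.

We conclude that **for each such inflationary sector, the modulus is captured for all sufficiently large $\mathcal V_f$.** Since $H$ stays fixed and $m_{3/2}\propto1/\mathcal V_f$, the ratio $H/m_{3/2}$ can be arbitrarily large.

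## 4 Conclusions and Challenges

Volume modulus inflation can reach its vacuum using only the volume multiplet. The radiation, the second light field and the special initial conditions used in [3] to create radiation are all unnecessary. After capture the axion energy falls as $a^{-6}$, so the seed leaves no relic.

Several questions remain. First, we have proved that the constant $c$ in (7) exists, but have not computed it. The result gives the scaling of the threshold and guarantees capture at large hierarchy. It does not certify a particular model with, say, $m_{3/2}=1$ TeV. Our sufficient and necessary conditions also differ by the logarithm in (8).

Second, the model is a homogeneous effective theory and not a complete compactification. The inflection point is still tuned, and the small cycle is assumed to stay integrated out. A sizeable seed requires moderate $b_i\tau_i$, which favours a small inflationary volume or gauge groups of large rank.

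Third, the cosmological moduli problem is untouched. The volume modulus must either be heavy enough to decay before nucleosynthesis or be diluted later.

## A Approach to the scaling solution

Throughout this appendix, $\kappa$ denotes positive constants independent of $\tau_f$ and $c$.

### A.1 Shape of the potential

Put $s=\tfrac32(u-u_f)$ and $\nu=\delta e^{3u_f/2}$. The conditions $F=F_u=0$ at $u_f$ give $\nu\simeq\epsilon u_f^{1/2}\simeq1/u_f$. For $|s|\le2\ln u_f$ we then have

$$
F/\nu=e^s-1-s+O(s^2/u_f),
$$

and this estimate can be differentiated. Up to normalization, $V$ and its derivatives converge on compact intervals of $s$ to

$$
V=e^{-3s}\left(e^s-1-s\right).
\tag{12}
$$

The slope $p=9/2-F_u/F$ is non-decreasing wherever $FF_{uu}\le F_u^2$. Choose $u_1$ so large that $\tfrac14Ce^{-u/2}+De^{-u}\le0$ for $u\ge u_1$. There are two ranges to check.

- For $s\le-\ln4u_f$, the $\epsilon$ term in $F_{uu}$ outweighs the $\delta$ term, so $F_{uu}<0$. Since $F$ is concave and positive at both ends of this range, it is positive throughout.
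- For $-\ln4u_f\le s<0$, $F$ and $F_u$ agree with their limits up to factors $1+o(1)$, and $F_{uu}\le\tfrac94\nu e^s$. The limiting form satisfies the inequality with a factor of two to spare, by (19) below.

Increasing $u_1$ if necessary, we have $p(u_1)\ge4$. Equation (12) also gives $p\le5$ for $u\le u_f-3$.

From now on we write

$$
p=p(\ell),\qquad q=p(u),\qquad \Delta=u-\ell,\qquad Y=w-u=-\ln y .
$$

Then $\Lambda=\Delta+Y$ and $Y'=3z-2x$.

### A.2 Large oscillations

Assume $w\le u_f-3$, so that $4\le p\le q\le5$. We will check this assumption at the end. Define

$$
\varphi=3/p,\qquad j=\Delta+(1-\varphi x)Y .
$$

Then $\varphi$ is non-increasing in time and $\Lambda/4\le j\le2\Lambda$. Equations (4) and (5) give

$$
j'+3zj=3z\Delta+3z(1-\varphi x)+2\varphi y^2(Y-1)-\varphi(q-p)zY-\varphi'xY .
$$

We have $z\le e^{-4\Delta}$ and $y^2=e^{-2Y}$. Treating separately the cases where $\Delta$ or $Y$ is below or above $\sqrt\Lambda$, we find for $\Lambda\ge1$

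$$
z\Delta+y^2Y\le(y^2+z)\Lambda^{1/2}+\kappa\Lambda^{-1/2}.
$$

Therefore

$$
(w+\ln j+4\varphi)'\le\kappa(y^2+z)\Lambda^{-1/2}+\kappa\Lambda^{-3/2}.
\tag{13}
$$

Two further inequalities absorb the right side. Since $q-3x\ge1$,

$$
(\Delta-Y)x'=-2y^2(\Lambda-2Y)-z(q-3x)(\Lambda-2\Delta)\le-(y^2+z)\Lambda+\kappa .
$$

Both $\Delta'$ and $Y'$ are bounded, so this implies

$$
\left[x(\Delta-Y)\Lambda^{-3/2}\right]'\le-(y^2+z)\Lambda^{-1/2}+\kappa\Lambda^{-3/2}.
\tag{14}
$$

Also $\Lambda'\le-1+5z$ by (5), so

$$
\left(-\Lambda^{-1/2}\right)'\le-\tfrac12\Lambda^{-3/2}+\tfrac52z\Lambda^{-3/2}.
\tag{15}
$$

Use the same $\kappa$ in (13) and (14). Add to (13) the multiple $\kappa_1=\kappa+1$ of (14) and the multiple $\kappa_2=2\kappa(1+\kappa_1)$ of (15). The right side of the sum is non-positive when $\Lambda\ge\Lambda_1=\max(1,5\kappa_2/2)$.

On the left, the quantity being differentiated differs from $w+\ln\Lambda$ by a bounded amount. Until $\Lambda$ has fallen to $\Lambda_1$, we therefore have

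$$
w+\ln\Lambda\le w_0+\ln\Lambda_0+\kappa .
\tag{16}
$$

By (7), $w\le u_f+\ln c+\kappa$ throughout this stage. For small $c$ this justifies the assumption $w\le u_f-3$.

The stage ends in finite time. Otherwise $\int z\,dN$ would be finite, and (5) would drive $\ell$ past $w$. If $\Lambda_0\le\Lambda_1$, the stage is absent.

### A.3 A nearly monotone function

Define

$$
v=\frac3{p+2},\qquad d=1-\frac{2v}3-v^2,\qquad \alpha=\frac{1-2v/3}d,\qquad k=\frac{1-v^2}d,
$$

and

$$
L=\alpha\Delta+Y+k\ln(1-vx).
\tag{17}
$$

For a pure exponential potential, $L$ is a monotone function of the kind used in Bianchi cosmology [18]. Measuring $\Delta$ from the moving wall lets us use it when the slope varies.

Put $G=-(V_u+pV)/\rho$, which equals $(q-p)z\ge0$ for $u<u_f$. The equations of motion become

$$
x'=-2(1-x^2)+\frac{3z}{v}(1-vx)+G,\qquad
\alpha\Delta'=2\alpha x-\frac{2v}d(1-z).
$$

The terms proportional to $z$ cancel in $L'$. At fixed $v$, what remains is

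$$
L'=-\frac vd\,\frac{2(x-v)^2+(1-v^2)G}{1-vx}.
$$

Including the variation of $v$, with $\mu=-dv/d\ell\ge0$, we obtain the exact identity

$$
\frac{dL}{d\ell}=-\alpha\,\frac{(x-v)^2+\frac12(1-v^2)G}{(1-vx)(1-z)}+\mu\left(S-\alpha_v\Delta\right).
\tag{18}
$$

Here

$$
S=\frac{kx}{1-vx}-k_v\ln(1-vx),\qquad \alpha_v=\frac{2v(1-v/3)}{d^2}>0,\qquad k_v>0 .
$$

The function $S$ is bounded, and the total variation of $v$ is at most $1/2$. Hence $L$ can increase only by a bounded amount while $u<u_f$.

After the first stage we therefore have $\Lambda\le\kappa$ for as long as $w\le u_f-3$. This gives $y\ge e^{-\kappa}$ and $z\ge e^{-5\kappa}$. The point $(x,y)$ stays in a fixed compact subset of the open half-disc $y>0$, $z>0$. In particular, $\ell'$ is bounded above and away from zero.

### A.4 Reduction to the limiting potential

Suppose the capture statement is false. Then there is a sequence of uncaptured solutions obeying (7) with $c\to0$, and hence with $u_f\to\infty$.

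Set $N=0$ when $\ell=u_f-\kappa$, with $\kappa$ large enough that $w\le u_f-3$ up to that time. By (16), the end of the first stage recedes to $N=-\infty$. A subsequence therefore converges on compact time intervals to a solution for the potential (12). For $N\le0$ this solution stays in the compact set of A.3, and $p\to9/2$ as $N\to-\infty$.

For constant $p=9/2$ we have $\Delta=-\tfrac29\ln z$. Then $L$ is a non-increasing function of $(x,y)$ along solutions, and it diverges at the boundary of the half-disc. It is constant along a solution only if $x\equiv v$, which forces (6). By LaSalle's principle, (6) attracts every compact subset uniformly.

Over any fixed time interval far enough in the past, the equations of the limiting solution are arbitrarily close to those with $p=9/2$. The limiting solution therefore tends to (6) as $N\to-\infty$, and

$$
L(-\infty)=\frac{26}{81}\ln\frac{13}4+\ln\frac{13}9+\frac{133}{81}\ln\frac{133}{169}<0.353 .
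$$

Appendix B shows that such a solution stays below $u_b$ and reaches $\rho<V_b$ in finite time. By continuity, so do all late members of the subsequence. They are then confined to the well, and Hubble friction takes them to its minimum. This is the required contradiction.

## B Capture by the minimum

We now work with (12) and set $u_f=0$. The barrier satisfies $e^{s_b}=1+3s_b/2$, which gives

$$
s_b=0.7627,\qquad u_b=0.5085,\qquad V_b=0.03869 .
$$

Write $\eta=V_b/\rho$, which increases with time. We bound $L$ from above, and then show that crossing the barrier would need a larger value.

### B.1 Inequalities for the slope

For $\sigma=-s>0$, let $E=e^{-\sigma}$, $f=E-1+\sigma$ and $h=f_\sigma/f$. Then

$$
p=\tfrac92+\tfrac32h,\qquad p_u=\tfrac94\,(f_\sigma^2-Ef)/f^2 .
$$

The combination $f_\sigma^2-2Ef$ vanishes at $\sigma=0$ and has derivative $2Ef$. Hence

$$
0\le f_\sigma^2-2Ef\le2ff_\sigma .
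\tag{19}
$$

We need three consequences.

1. We have $p_u\le(p-9/2)^2$. Since $\mu=v^2p_u/3$, this gives $\mu\le\bar\mu=3(1-13v/6)^2$.
2. By (19), $p_u\le\tfrac94(\tfrac12h^2+h)\le p^2/2$. Thus $\sqrt V$ is convex for $u<0$. With $\chi=p\Delta$, it follows that $z\ge(1-\chi/2)^2$ when $\chi\le2$, and that $\chi\ge2$ when $u\ge0$.
3. The quantity $f^3h_{\sigma\sigma}=2f_\sigma^3-Ef^2-3Eff_\sigma$ vanishes at $\sigma=0$. Its derivative is $E(3f_\sigma^2-3Ef+f^2+ff_\sigma)\ge0$. Thus $p$ is convex, and $G\ge3\mu z\Delta/v^2$ for $u<0$.

### B.2 Upper bound on $L$

First follow the solution while $v$ falls from $6/13$ to $1/4$. We postpone the contribution of $G$ at $u>0$. If $x<0$, the other terms in (18) are non-positive, so take $x\ge0$.

For $u<0$, the terms containing $G$ and $\Delta$ contribute at most

$$
-\frac{\mu\alpha_v}p\left[\frac{r\chi z}{1-z}+\chi\right],\qquad
r=\frac{3\alpha(1-v^2)}{2v^2\alpha_v}\ge2.35 .
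$$

The bound on $r$ holds because $r$ decreases with $v$ and equals $2.354$ at $v=6/13$.

The bracket is at least $1.7$. This is immediate for $\chi\ge1.7$. For smaller $\chi$ it follows from item 2 and

$$
2.35(1-\chi/2)^2-(1.7-\chi)(1-\chi/4)=0.65-0.925\chi+0.3375\chi^2>0 .
$$

For $u\ge0$, the $\Delta$ term alone gives the same bound, since $\chi\ge2$.

For the remaining terms, put

$$
X=\frac{x-v}{1-vx},\qquad K=\frac{k+vk_v}{1-v^2}=\frac{k^2+4v^3/(3d^2)}{1-v^2}.
$$

Using $-\ln(1-vx)\le vx/(1-vx)$ gives $S\le K(v+X)$. Also $(x-v)^2/(1-vx)\ge(1-v)X^2$. Maximizing over $X$, we find $dL\le R\,|dv|$, where

$$
R(v)=vK+\frac{K^2\bar\mu}{4\alpha(1-v)}-\frac{1.7\,\alpha_v}p .
\tag{20}
$$

This is an explicit rational function, positive and slowly varying on the interval:

| $v$ | 0.2500 | 0.3029 | 0.3558 | 0.4087 | 0.4615 |
|---|---|---|---|---|---|
| $K$ | 1.615 | 1.902 | 2.327 | 2.999 | 4.151 |
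| $\alpha$ | 1.081 | 1.130 | 1.199 | 1.298 | 1.444 |
| $\alpha_v/p$ | 0.077 | 0.138 | 0.241 | 0.421 | 0.756 |
| $\bar\mu$ | 0.630 | 0.354 | 0.158 | 0.039 | 0 |
| $R$ | 0.780 | 0.749 | 0.695 | 0.626 | 0.631 |

Its integral from $1/4$ to $6/13$ is $0.146$. We use only that it is below $0.155$.

Now restore the postponed term. For $0<u\le u_b$ it adds to $L'$ the amount

$$
\frac{k\left[(3-2v)V+vV_u\right]}{(1-vx)\rho}.
$$

The bracket is linear in $v$, so it suffices to bound it at the endpoints. At $v=6/13$ it equals $\tfrac9{13}e^{-3s}(e^s-1)\le4/39$. At $v=1/4$ it equals $e^{-3s}\left[\tfrac74(e^s-1)-\tfrac{11}8s\right]$, whose maximum is $0.1015$, near $s=0.59$. Both values are below $0.103$.

In this region $z\le\eta$, so $\eta'\ge6\eta(1-\eta)$. The additional increase is therefore bounded by

$$
dL\le\frac{0.444\,k}{1-v}\,\frac{d\eta}{1-\eta}.
\tag{21}
$$

The coefficient is $0.72$ at $v=1/4$, at most $0.89$ for $v\le1/3$, and at most $1.36$ throughout.

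If $v\ge1/3$, the left wall is at $\sigma>1$, so $\rho>e^2$ and $\eta<0.0053$. The value $v=1/4$ is reached at $0.503<\sigma<0.504$, where

$$
|\ell_1|>0.335,\qquad 0.078<\eta_1<0.080 .
$$

Up to that time, (21) integrates to less than $0.08$. Adding $0.353$, $0.155$ and $0.08$ gives

$$
L<0.59\qquad(\eta\le\eta_1).
\tag{22}
$$

At later times we freeze $v=1/4$ and $p=10$ in (17), and replace $\ell$ by $\ell_1+\tfrac1{10}\ln(\eta/\eta_1)$. Equation (18) then holds with $\mu=0$, and $G\ge0$ still holds for $u<0$. Only (21) can increase $L$, so

$$
L<0.59+0.72\ln\frac{1-\eta_1}{1-\eta}\qquad(\eta_1\le\eta<1).
\tag{23}
$$

### B.3 The barrier cannot be reached

Let $P=xe^w$. Equation (4) gives

$$
P'=-e^w\left(2y^2+\frac{V_u}\rho\right),\qquad
\frac{d}{du}\left(P^2+e^{2u}\right)=-\frac{e^{2w}}\rho V_u ,
$$

and $e^{2w}/\rho\propto a^6$.

Suppose that $u$ reaches $u_b$ or tends to it. Consider the last preceding passage through $u=0$. For $0<u<u_b$ the momentum $P$ decreases. It must stay positive, since otherwise the field would return to $u=0$.

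Along this run $u'\le2$, so $a^6$ grows at least as fast as $e^{3u}$. Moreover

$$
\int_0^{u_b}e^{3u}V_u\,du=5-(5+3s_b)e^{-s_b}-2s_b=0.0754>1.94\,V_b .
$$

At the passage through $u=0$ we have $z=0$ and $P^2+e^{2u}=e^{2w}=e^{2Y}$. The requirement $P^2\ge0$ at the barrier gives, at that passage,

$$
\eta<\frac1{1.94},\qquad Y\ge u_b-\tfrac12\ln(1-1.94\,\eta).
\tag{24}
$$

At the same moment $L=-\alpha\ell+g(Y)$, where

$$
g(Y)=Y+k\ln\left(1-v\sqrt{1-e^{-2Y}}\right).
$$

Direct differentiation shows that $g$ is convex, and increasing for $Y\ge u_b$, whenever $v\le6/13$. There are two cases.

*The case $\eta\le\eta_1$.* With $x_b=\sqrt{1-e^{-2u_b}}=0.799$, equation (24) implies

$$
L\ge\alpha|\ell|+u_b+k\ln(1-vx_b).
$$

The derivative of the right side with respect to $|\ell|$ is at least

$$
1-\bar\mu K(1-v^2)\frac{x_b}{1-vx_b}.
$$

The subtracted term is $0.95$ at $v=1/4$ and decreases with $v$. The right side is therefore smallest at $\ell_1$, where it exceeds $0.599$. This contradicts (22).

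*The case $\eta>\eta_1$.* At $v=1/4$, the convex function $g(Y)-0.9Y$ has minimum $-0.228$, near $Y=0.74$. Using $g\ge0.9Y-0.229$, $\alpha=40/37$ and (24), we obtain

$$
L-0.72\ln\frac{1-\eta_1}{1-\eta}\ \ge\ 0.590-0.45\ln(1-1.94\eta)-0.1082\ln\frac\eta{0.078}+0.72\ln\frac{1-\eta}{0.922}.
$$

The right side is convex in $\eta$. Its minimum is $0.607$, at $\eta\simeq0.20$. This contradicts (23).

Thus $u$ neither reaches $u_b$ nor tends to it. Finally, if $\rho$ stayed at or above $V_b$, then $\int(1-z)\,dN$ would be finite. The field would tend to a stationary point with $V\ge V_b$, which can only be the top of the barrier. Hence $\rho<V_b$ after a finite time, and the proof is complete.
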